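\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\AAA}{{\mathbb A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\gm}{\mathfrak m}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gq}{\mathfrak q}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\mult}{mult}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Lengths of Fibers and a Sharp\\ St\"uckrad--Vogel Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $(R,\gm)$ be an unmixed local ring containing a field, of multiplicity $d$
and embedding codimension $c$. We prove that every $\gm$-primary ideal $I$ satisfies
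$$
\ell(R/I)\le \frac1d\binom{d+c-1}{c}\,e(I),
$$
and that the constant is best possible. St\"uckrad and Vogel conjectured, and
Klein-Ma-Quy-Smirnov-Yao proved, that $\ell(R/I)/e(I)$ has some bound
depending on $R$. The bound given here involves neither the dimension nor the
local cohomology of $R$.

In geometric terms, the inequality says how far the degree of a fiber of a finite
morphism can jump. We also obtain a sharp B\'ezout inequality for arbitrary
projective varieties, in which each component of the intersection is counted with
its length.
\end{abstract}

\section*{Introduction}

Local rings in this paper are Noetherian, and varieties are reduced, irreducible and
defined over an algebraically closed field. We write $\ell$ for length and $e(I)$ for
the Hilbert--Samuel multiplicity. A local ring $(R,\gm)$ is \emph{unmixed} if every
associated prime of its completion has dimension $\dim R$; the local rings of a variety
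are examples. The \emph{embedding codimension} of $R$ is
$\ell(\gm/\gm^2)-\dim R$. We set
$$
C(d,c)=\frac1d\binom{d+c-1}{c},
$$
and write $C(R)=C(d,c)$ when $R$ has multiplicity $d$ and embedding codimension $c$.
For $c\geq1$ the number $C(d,c)$ is at least 1 and is nondecreasing in both arguments.
If $c=0$ then $R$ is regular and $C(R)=1$.

Let $\phi:X\to Y$ be a finite surjective morphism of varieties, with $Y$ smooth.
When $X$ is Cohen--Macaulay, every fiber has degree $\deg\phi$. Otherwise special
fibers are longer, because the colength of a parameter ideal can exceed its
multiplicity. Our main result determines the worst that can happen, in terms of the two
simplest invariants of a singularity.

\begin{theorem}\label{local}
Let $(R,\gm)$ be an unmixed local ring containing a field, of dimension $n$,
multiplicity $d$ and embedding codimension $c$. Every $\gm$-primary ideal $I$ satisfies
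$$
\ell(R/I)\le C(d,c)\,e(I),
$$
and more generally
$$
\ell(R/I^t)\le C(d,c)\binom{t+n-1}{n}e(I)\qquad\hbox{for all $t\ge1$.}
$$
Given any $n\ge2$, $d\ge2$, $c\ge1$ and $t\ge1$, equality holds for some ideal in some
complete local domain with these invariants.
\end{theorem}

Since $C(1,c)=1$, the case $d=1$ amounts to Nagata's theorem that an unmixed local ring
of multiplicity 1 is regular. The hypothesis of unmixedness cannot be dropped: the ring
$k[[x,y]]/(xy,y^N)$ has $d=c=1$ for $N\geq2$, while the ideal $(x)$ has multiplicity 1
and colength $N$.

In the other direction, Lech \cite{Lech2} proved in 1960 that
$e(I)\le n!\,d\,\ell(R/I)$. That colength should also be bounded in terms of
multiplicity was conjectured by St\"uckrad and Vogel \cite{SV2}, who proved a graded
version. After partial results of Allsop and Hoa \cite{AH}, the conjecture was settled
by Klein, Ma, Quy, Smirnov and Yao. For rings their result is the following.

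\begin{theorem}[\cite{KMQSY}]\label{finite}
If the completion of the local ring $(R,\gm)$ is equidimensional, then the supremum of
$\ell(R/I)/e(I)$ over all $\gm$-primary ideals $I$ is finite.
\end{theorem}

The value of this supremum, the St\"uckrad--Vogel invariant of $R$, is not known in
general outside the Cohen--Macaulay case; see Ma-Quy-Smirnov \cite{MQS}. The proof in
\cite[\S2]{KMQSY} passes through the homological degree and the uniform Artin--Rees
theorem, so its constant depends on the local cohomology of $R$ and is not explicit.
Local cohomology is not controlled by $d$ and $c$, even in dimension~2
(Example \ref{domains}). Theorem \ref{local} shows that the St\"uckrad--Vogel invariant
is, and that its largest value among unmixed rings containing a field is $C(d,c)$.

For a standard graded domain over an algebraically closed field we have $c\le d-1$, so
the degree alone gives a bound.

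\begin{corollary}\label{graded}
If $R$ is the homogeneous coordinate ring of a projective variety of degree $d$, and $I$
is primary to the maximal homogeneous ideal, then
$$
\ell(R/I)\le\frac1d\binom{2d-2}{d-1}\,e(I). \eqno{\qed}
$$
\end{corollary}

This may be compared with the work of Eisenbud and Harris \cite{EH}, which was our
starting point. They bound the regularity of $R/I^t$, and with it the regularity of the
fibers of the associated morphism, in terms of the regularity of $R$. The
Eisenbud--Goto conjecture \cite{EG} would have turned these into bounds in terms of the
degree, but McCullough and Peeva \cite{MP} showed that no polynomial in the degree bounds
the regularity of $R$. Corollary \ref{graded} bounds lengths with no reference to
regularity. For fibers we get the following statement.

\begin{corollary}\label{fibers}
Let $\phi:X\to Y$ be a finite surjective morphism of varieties, and let $\kappa$ be the
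maximum of $C(\cO_{X,x})$ over the closed points $x\in X$. For every closed point
$y\in Y$,
$$
\deg\phi^{-1}(y)\le\kappa\cdot\deg\phi\cdot\mult_yY.
$$
\end{corollary}

\begin{proof}
Apply Theorem \ref{local} to the ideals $\gm_y\cO_{X,x}$ for $x\in\phi^{-1}(y)$. Their
multiplicities add up to $\deg\phi\cdot\mult_yY$; see \cite[\S4.3]{Fulton}.
\end{proof}

Suppose in particular that $X$ is projective and $\phi$ is a linear projection from a
center disjoint from $X$. Let $I$ be the ideal generated by the corresponding linear forms
in the homogeneous coordinate ring of $X$, and let $\mu$ be the largest multiplicity of a
point of the image $Y$. The regularity of a finite scheme is at most its degree. Thus
Corollary \ref{fibers} and \cite[Theorem 0.1]{EH} give
$\gm^{t+\epsilon}\subset I^t$ for $t\gg0$, with
$\epsilon=\lfloor\kappa\mu\deg\phi\rfloor-1$. For a birational projection of a rational
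normal curve this is $\mu-1$, the exact value found in \cite{EH}.

The same method applies to intersections. B\'ezout's theorem fails if intersection
multiplicities are replaced by lengths, and the next result gives the exact correction.

\begin{theorem}\label{bezout}
Let $X_1,\dots,X_m\subset\PP^r$ be equidimensional closed subschemes without embedded
components, over an algebraically closed field. Let $d_j$ be the degree of $X_j$, let
$c_j$ be its codimension in its linear span, and let $X$ be the scheme
$X_1\cap\dots\cap X_m$.
\begin{enumerate}
\item If $Z$ runs over the irreducible components of $X$, of all dimensions and with their
reduced structures, then
$$
\sum_Z\ell(\cO_{X,Z})\deg Z\le\prod_{j=1}^m\binom{d_j+c_j-1}{c_j}.
$$
\item If $\sum_j\codim(X_j,\PP^r)=r$ and $z$ is an isolated point of $X$, with intersection
multiplicity $i_z$, then
$$
\ell(\cO_{X,z})\le i_z\prod_{j=1}^mC(\cO_{X_j,z}).
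$$
\end{enumerate}
Given any $m\ge2$, $d_j\ge2$ and $c_j\ge1$, equality holds in both statements for some
reduced schemes in a projective space of suitable dimension.
\end{theorem}

We do not know whether Theorem \ref{local} holds in mixed characteristic. Our proof needs
a regular subring whose maximal ideal generates a reduction of $\gm$. Also, our results
concern lengths, and they do not settle the Eisenbud--Goto conjecture for smooth varieties.

The idea of the proof is that, after a finite base change, a variety of multiplicity $d$
splits into $d$ sheets, each defined by $c$ equations. This splitting also underlies the
theory of Chow equations (see Koll\'ar \cite{Kollar}), and it is close to Vasconcelos's
use of the Cayley--Hamilton theorem to bound reduction numbers \cite{Vas}. In Section
\ref{products} we estimate the colength of the product of the ideals of the sheets. In
Section \ref{sheets} we descend the estimate to the original ring. The base change is
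not flat, and we compensate for this with the Frobenius map, by a form of the
colon-capturing argument of Hochster and Huneke \cite{HH}. Section \ref{examples}
contains the examples where equality holds.

\section{The Colength of Products}\label{products}

Write $\Lambda(d,c)$ for the set of sequences $\alpha=(\alpha_1,\dots,\alpha_c)$ of integers
with $1\le\alpha_1\le\dots\le\alpha_c\le d$. It has $\binom{d+c-1}{c}$ elements. Given a
$d\times c$ matrix $(g_{i,s})$ over a ring, and $\alpha\in\Lambda(d,c)$, we write
$g_\alpha$ for the sequence $g_{\alpha_1,1},\dots,g_{\alpha_c,c}$, which has one entry
from each column.

\begin{proposition}\label{filtration}
Let $(g_{i,s})$ be a $d\times c$ matrix over a ring $B$, with $d\geq1$, and let $G_i$ be
the ideal generated by the $i$-th row. For every ideal $\gb\subset B$,
$$
\ell\bigl(B/(\gb+G_1\cdots G_d)\bigr)\le
\sum_{\alpha\in\Lambda(d,c)}\ell\bigl(B/(\gb+(g_\alpha))\bigr).
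$$
\end{proposition}

\begin{proof}
We may assume $\gb=0$. If $d=1$ or $c=0$ the two sides are equal. Otherwise we use
induction on $d+c$ and the exact sequence
$$
B/G_2\cdots G_d\xrightarrow{\ g_{1,1}\ }B/G_1\cdots G_d\longrightarrow
B/\bigl((g_{1,1})+G_1\cdots G_d\bigr)\longrightarrow0.
$$
The induction hypothesis for the matrix with its first row deleted bounds the length of the
first module by the sum of the terms with $\alpha_1\ge2$. The third module is a quotient of
$B/((g_{1,1})+G_1'\cdots G_d')$, where $G_i'=(g_{i,2},\dots,g_{i,c})$. The induction
hypothesis for the matrix with its first column deleted bounds its length by the sum of the
terms with $\alpha_1=1$.
\end{proof}

To estimate the terms on the right we use mixed multiplicities. Let $D$ be a local domain of
dimension $c\ge1$ with an infinite coefficient field $k$, and let $K_1,\dots,K_c$ be ideals
primary to the maximal ideal. We need two facts, both treated in \cite[Chapter 17]{HS}.

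The first is due to Rees \cite{Rees}. If $g_s$ is a general $k$-linear combination of
given generators of $K_s$, for $s=1,\dots,c$, then $g_1,\dots,g_c$ is a system of parameters
and
\begin{equation}\label{rees}
e(g_1,\dots,g_c)=e(K_1,\dots,K_c).
\end{equation}
Here ``general'' means that the coefficients lie in a dense Zariski open set. Indeed, Rees's
theorem applies to any joint reduction, and the $g_s$ form a joint reduction when the
divisors they define have no common point on the closed fiber of the blowup of
$K_1\cdots K_c$, which has dimension $c-1$.

The second is the inequality of Teissier \cite{Teissier} and Rees-Sharp \cite{RS}: for
$c\ge2$,
\begin{equation}\label{teissier}
e(K_1,K_2,K_3,\dots,K_c)^2\le e(K_1,K_1,K_3,\dots,K_c)\,e(K_2,K_2,K_3,\dots,K_c).
\end{equation}
It is often stated in dimension 2, and one reduces to that case by factoring out superficial
elements of $K_3,\dots,K_c$.

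\begin{proposition}\label{average}
Let $B$ be a complete local domain of dimension $h$ with an infinite coefficient field $k$.
Let $y$ be a sequence of $h-c$ elements, with $c\ge1$, and let $I_1,\dots,I_d$ be ideals,
each given by $c$ generators, such that every $(y)+I_i$ is primary to the maximal ideal.
Choose each $g_{i,s}$ to be a general $k$-linear combination of the generators of $I_i$.
Then $y,g_\alpha$ is a system of parameters for every $\alpha\in\Lambda(d,c)$, and
$$
\sum_{\alpha\in\Lambda(d,c)}e(y,g_\alpha)\le C(d,c)\sum_{i=1}^de\bigl((y)+I_i\bigr).
$$
\end{proposition}

\begin{proof}
Every prime $\gp$ minimal over $(y)$ has $\dim B/\gp=c$. If $y,z$ is a system of parameters,
Lech's associativity formula \cite{Lech1} gives
$$
e(y,z)=\sum_\gp e(y;B_\gp)\,e(z;B/\gp).
$$
So it suffices to prove the Proposition in each of the finitely many rings $B/\gp$, and we
may assume that $y$ is empty and $\dim B=c$. By \eqref{rees}, each $g_\alpha$ is then a system
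of parameters, of multiplicity $e(I_{\alpha_1},\dots,I_{\alpha_c})$.

Let $a_i$ be the number of times $i$ occurs in $\alpha$. The vector $a=(a_1,\dots,a_d)$
determines $\alpha$, and we set
$$
\delta(a)=e(I_{\alpha_1},\dots,I_{\alpha_c})-\frac1c\sum_ia_i\,e(I_i).
$$
We claim that $\delta(a)\le0$ for all $a$. Among the vectors at which $\delta$ is largest,
choose one with $\sum a_i^2$ as large as possible. Suppose that $a_i\ge a_j\ge1$ for some
$i\ne j$, and let $v$ be the $i$-th unit vector minus the $j$-th. Then \eqref{teissier} and
the inequality between geometric and arithmetic means give
$$
2\delta(a)\le\delta(a+v)+\delta(a-v).
$$
Hence $\delta$ is also largest at $a+v$, whose sum of squares is greater, a contradiction. So
$a$ has only one nonzero entry, and $\delta(a)=0$. This proves the claim.

By symmetry, the sum of the numbers $a_i/c$ over all $\alpha\in\Lambda(d,c)$ is
$|\Lambda(d,c)|/d=C(d,c)$ for each $i$. Adding the inequalities $\delta(a)\le0$ gives the
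result.
\end{proof}

We remark that the sum of all the mixed multiplicities of $I_1,\dots,I_d$ is the
Buchsbaum--Rim multiplicity of $I_1\oplus\dots\oplus I_d$, by Kirby-Rees \cite{KR}. For a
Cohen--Macaulay ring, Proposition \ref{filtration} thus gives an instance of the familiar
bound for the colength of a Fitting ideal by a Buchsbaum--Rim multiplicity. We need it in
the form above because our rings will not be Cohen--Macaulay.

\section{The Sheets of a Finite Morphism}\label{sheets}

Theorems \ref{local} and \ref{bezout} both follow from the next statement. Only the case
$m=1$ is needed for Theorem \ref{local}.

\begin{theorem}\label{main}
Let $k$ be an algebraically closed field and $A=k[[x_1,\dots,x_n]]$. For $j=1,\dots,m$ let
$$
R_j=A[[w_{j,1},\dots,w_{j,c_j}]]/P_j
$$
be finite and torsion free of rank $d_j\ge1$ as an $A$-module, and let
$R=R_1\otimes_A\dots\otimes_AR_m$. If $J\subset R$ is generated by a system of parameters,
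then
$$
\ell(R/J)\le e(J)\prod_{j=1}^mC(d_j,c_j).
$$
\end{theorem}

\begin{proof}
The ring $R$ is local of dimension $n$, with residue field $k$. If $n=0$ then
$\ell(R/J)=e(J)$, and if $c_j=0$ then $R_j=A$. So we may assume that $n$ and all the $c_j$
are positive.

Let $S$ be the power series ring over $A$ in all the variables $w_{j,s}$, and let
$h=\dim S=n+\sum c_j$. Then $R=S/P$, where $P=\sum P_jS$. Lift the generators of $J$ to a
sequence $f=f_1,\dots,f_n$ in $S$, and put $\gb=(f)+P$, so that $R/J=S/\gb$.

\smallskip
\emph{Step 1: The sheets.}
Let $K$ be the fraction field of $A$. Choose a finite extension $L$ of $K$, say of degree
$N$, such that all the residue fields of the Artinian rings $L\otimes_AR_j$ are equal to $L$.
Choose a composition series of $L\otimes_AR_j$ as a module over itself. It has $d_j$ factors,
and the $i$-th is a copy of $L$ on which $R_j$ acts through an $A$-algebra homomorphism
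$\sigma_{j,i}:R_j\to L$. These homomorphisms need not be distinct.

Let $T\subset L$ be a finite $A$-subalgebra that has fraction field $L$ and contains the
images of all the $\sigma_{j,i}$. It is a complete local domain with residue field $k$. So is
$$
B=T\otimes_AS=T[[w]],
$$
and $\dim B=h$. The elements $\sigma_{j,i}(w_{j,s})$ lie in the maximal ideal of $T$. The
ideals of the sheets are
$$
I_{j,i}=\bigl(w_{j,s}-\sigma_{j,i}(w_{j,s})\mid s=1,\dots,c_j\bigr)\subset B.
$$
Put $H_j=I_{j,1}\cdots I_{j,d_j}$. The generators of $I_{j,i}$ annihilate the $i$-th
composition factor of $L\otimes_AR_j$, so the corresponding generators of $H_j$ vanish in
$L\otimes_AR_j=K\otimes_A(T\otimes_AR_j)$. Hence there is a nonzero $a\in A$ such that
\begin{equation}\label{torsion}
aH_j\subset P_jB\qquad\hbox{for all $j$.}
\end{equation}

For $\mathbf i=(i_1,\dots,i_m)$ with $1\le i_j\le d_j$, let
$Q_{\mathbf i}=I_{1,i_1}+\dots+I_{m,i_m}$. This ideal contains $P$, it is generated by a
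regular sequence of length $h-n$, and $B/Q_{\mathbf i}\cong T$. Thus $(f)+Q_{\mathbf i}$ is a
parameter ideal of $B$, and its multiplicity is $e(J;B/Q_{\mathbf i})$, where we regard
$B/Q_{\mathbf i}$ as an $R$-module.

The $n$-dimensional multiplicity $e(J;M)$ of a finite $R$-module $M$ is additive in $M$ and
vanishes on $A$-torsion modules. So it depends only on the composition factors of the
$K\otimes_AR$-module $K\otimes_AM$. Now $L\otimes_AR$ is free of rank $N$ over $K\otimes_AR$.
On the other hand, the tensor product of the chosen composition series gives it a filtration
whose factors are the modules $K\otimes_AB/Q_{\mathbf i}$. Therefore
\begin{equation}\label{total}
\sum_{\mathbf i}e\bigl((f)+Q_{\mathbf i}\bigr)=N\,e(J).
\end{equation}

\smallskip
\emph{Step 2: Mixing the equations of the sheets.}
For $j=1,\dots,m$ in turn, choose a $d_j\times c_j$ matrix $g^{(j)}$ whose $i$-th row consists
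of general $k$-linear combinations of the generators of $I_{j,i}$. At the $j$-th stage we
apply Proposition \ref{average} to $I_{j,1},\dots,I_{j,d_j}$ and to each of the finitely many
sequences $y$ made up of
$$
f,\quad g^{(1)}_{\alpha^1},\dots,g^{(j-1)}_{\alpha^{j-1}},\quad
\hbox{and the generators of }I_{j+1,i_{j+1}},\dots,I_{m,i_m},
$$
where each $\alpha^b$ runs over $\Lambda(d_b,c_b)$ and each $i_b$ over $\{1,\dots,d_b\}$. The
hypothesis of the Proposition holds by Step 1 when $j=1$, and by the previous stage when
$j>1$. After $m$ stages we have, for every
$\boldsymbol\alpha=(\alpha^1,\dots,\alpha^m)$, a parameter ideal
$$
\gq_{\boldsymbol\alpha}=\bigl(f,\,g^{(1)}_{\alpha^1},\dots,g^{(m)}_{\alpha^m}\bigr)\subset B.
$$
The $j$-th stage multiplies the sum of the multiplicities by at most $C(d_j,c_j)$, so
\eqref{total} gives
\begin{equation}\label{mixed}
\sum_{\boldsymbol\alpha}e(\gq_{\boldsymbol\alpha})\le N\,e(J)\prod_jC(d_j,c_j).
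\end{equation}

\smallskip
\emph{Step 3: Descent in characteristic $p$.}
Suppose that $k$ has characteristic $p>0$. Let $q$ run over the powers of $p$, and write
$I^{[q]}$ for the ideal generated by the $q$-th powers of the elements of $I$. Set
$$
\ga=(f)+H_1+\dots+H_m\subset B.
$$

Choose a free $A$-submodule $F\subset T$ of rank $N$ and a nonzero $u\in A$ with
$uT\subset F$. Multiplication by $u$ defines an $S$-linear map
$$
\theta:B=T\otimes_AS\longrightarrow F\otimes_AS\cong S^N,
$$
whose image contains $uS^N$. We claim that, for every $q$,
\begin{equation}\label{capture}
\theta(\ga^{[q]})\subset\gb^{[q]}S^N.
\end{equation}
Certainly $\theta(f_i^qB)\subset f_i^qS^N$. Let $\psi\in H_j^{[q]}$. By \eqref{torsion} we have
$a^q\psi\in P_j^{[q]}B$, so $a^q\theta(\psi)\in P_j^{[q]}S^N$. The ring $S/P_jS$ is a power
series ring over $R_j$, and $R_j$ is torsion free over $A$, so $a$ is a nonzerodivisor on
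$S/P_jS$. Since $S$ is regular, its Frobenius map is flat (Kunz \cite{Kunz}), and it follows
that $a^q$ is a nonzerodivisor on $S/P_j^{[q]}S$. Thus $\theta(\psi)\in P_j^{[q]}S^N$, which
proves \eqref{capture}.

So $\theta$ induces a map $B/\ga^{[q]}\to(S/\gb^{[q]})^N$ whose cokernel is a quotient of
$(S/((u)+\gb^{[q]}))^N$. The length of this cokernel is $O(q^{h-1})$, because
$\dim S/(u)<h$ and $\gb^{[q]}$ contains a power of the maximal ideal with exponent linear in
$q$. Flatness of Frobenius also gives $\ell(S/\gb^{[q]})=q^h\ell(S/\gb)$. Lengths over $B$ and
over $S$ agree, since both rings have residue field $k$. We conclude that
$$
Nq^h\,\ell(R/J)\le\ell(B/\ga^{[q]})+O(q^{h-1}).
$$

Raise every entry of $g^{(j)}$ to the $q$-th power. The product of the ideals generated by the
rows of the resulting matrix is contained in $H_j^{[q]}$. Applying Proposition
\ref{filtration} once for each $j$, we get
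$$
\ell(B/\ga^{[q]})\le\sum_{\boldsymbol\alpha}\ell\bigl(B/\gq_{\boldsymbol\alpha}^{[q]}\bigr).
$$
Lech's limit formula \cite{Lech1} says that
$\ell(B/(z_1^q,\dots,z_h^q))/q^h\to e(z_1,\dots,z_h)$ for any system of parameters
$z_1,\dots,z_h$. Dividing by $q^h$ and letting $q\to\infty$, we obtain
$$
N\,\ell(R/J)\le\sum_{\boldsymbol\alpha}e(\gq_{\boldsymbol\alpha}).
$$
Together with \eqref{mixed}, this proves the Theorem in characteristic $p$.

\smallskip
\emph{Step 4: Characteristic 0.}
Suppose that $k$ has characteristic 0. By Aschenbrenner-Schoutens \cite[\S4]{AS}, there are
algebraically closed fields $k_\lambda$ of positive characteristic, an ultraproduct
$A_\infty$ of the rings $A_\lambda=k_\lambda[[x_1,\dots,x_n]]$, and a faithfully flat
homomorphism $A\to A_\infty$ that sends each $x_i$ to the class of the constant family $x_i$.

Given a finite $A$-module $M$, choose a presentation matrix, represent its image in
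$A_\infty$ by a family of matrices over the $A_\lambda$, and let $M_\lambda$ be their
cokernels. The ultraproduct of the $M_\lambda$ is $A_\infty\otimes_AM$. Elements and
homomorphisms are represented by families in the same way, compatibly with composition and
tensor products for almost all $\lambda$. By flatness and \L o\'s's theorem, an exact sequence
of finite $A$-modules gives an exact sequence of $A_\lambda$-modules for almost all $\lambda$.
The module $k=A/(x)$ gives the modules $k_\lambda$. So if $M$ has finite length, then
$\ell(M_\lambda)=\ell(M)$ for almost all $\lambda$.

Apply this to the modules $R_j$, their multiplication maps, and the elements $1$ and
$w_{j,s}$. The module $R_j$ is spanned by finitely many monomials in the $w_{j,s}$, a power of
each $w_{j,s}$ lies in $(x)R_j$, and $R_j$ embeds in $A^{d_j}$ with cokernel killed by a
nonzero element of $A$. These properties pass to $R_{j,\lambda}$ for almost all $\lambda$.
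Hence the $R_{j,\lambda}$ are $A_\lambda$-algebras satisfying the hypotheses of the Theorem
with the same $d_j$ and $c_j$, and their tensor product is $R_\lambda$.

Finally, the Koszul complex of $f$ on $R$ is a complex of finite $A$-modules with homology of
finite length. For almost all $\lambda$, the Koszul homology modules of $f_\lambda$ on
$R_\lambda$ have the same lengths, and in particular $f_\lambda$ is a system of parameters.
The colength of a parameter ideal is the length of $H_0$, and its multiplicity is the Euler
characteristic of the Koszul complex \cite[Chapter IV]{Serre}. So the inequality for
$(f_\lambda)\subset R_\lambda$, proved in Step 3, is the inequality for $J\subset R$.
\end{proof}

\begin{corollary}\label{tensor}
Let $D_1,\dots,D_m$ be complete unmixed local rings with the same algebraically closed
coefficient field $k$, and let $D$ be their completed tensor product over $k$. Every parameter
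ideal $J\subset D$ satisfies
$$
\ell(D/J)\le e(J)\prod_jC(D_j).
$$
\end{corollary}

\begin{proof}
Let $d_j$ and $c_j$ be the multiplicity and embedding codimension of $D_j$. Choose a system of
parameters generating a minimal reduction of the maximal ideal of $D_j$, and let
$A_j\subset D_j$ be the power series ring over $k$ in these parameters. Then $D_j$ is finite
of rank $d_j$ over $A_j$, and it is torsion free because it is unmixed. The parameters are part
of a minimal system of generators of the maximal ideal, so $D_j$ is a quotient of a power series
ring in $c_j$ variables over $A_j$.

Let $A$ be the completed tensor product of the $A_j$, and put $R_j=A\otimes_{A_j}D_j$. Since
$D_j$ embeds in a free $A_j$-module and $A$ is flat over $A_j$, the ring $R_j$ is torsion free
of rank $d_j$ over $A$. We have $D=R_1\otimes_A\dots\otimes_AR_m$, and Theorem \ref{main}
applies.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem \ref{local}]
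We may assume that $R$ is complete. Choose a coefficient field $k_0$, with algebraic closure
$k$, and a system of parameters $y$. Since $R$ is unmixed, it embeds in a finite free module
over $k_0[[y]]$. So $R\otimes_{k_0[[y]]}k[[y]]$ embeds in a finite free module over $k[[y]]$,
and is again unmixed. This ring is a flat local extension of $R$ whose maximal ideal is
generated by $\gm$, so passing to it changes none of the numbers in the Theorem. We may
therefore assume that the residue field is algebraically closed.

Let $J\subset I$ be a minimal reduction. It is a parameter ideal with $e(J)=e(I)$. The module
$J^s/J^{s+1}$ is generated over $R/J$ by the monomials of degree $s$ in $n$ elements. Using
Corollary \ref{tensor} with $m=1$, we get
\[
\ell(R/I^t)\le\ell(R/J^t)\le\binom{t+n-1}{n}\ell(R/J)\le\binom{t+n-1}{n}C(d,c)\,e(I).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem \ref{bezout}]
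Choose an affine chart $\AAA^r$ that meets every irreducible component of $X$ and of each
$X_j$. Let $W\subset\AAA^{mr}$ be the product of the affine parts of the $X_j$. It is
equidimensional of degree $\prod d_j$, and its intersection with the diagonal $\Delta$ is
isomorphic to $X\cap\AAA^r$. At a closed point $z$ of this intersection, the completion of
$\cO_{W,z}$ is the completed tensor product of the completions of the $\cO_{X_j,z}$. These are
unmixed, and $C(\cO_{X_j,z})\le C(d_j,c_j)$.

In the situation of part 2, the ideal of $\Delta$ is a parameter ideal of $\cO_{W,z}$. Its
colength is $\ell(\cO_{X,z})$, and its multiplicity is $i_z$, by reduction to the diagonal
\cite[Chapter V]{Serre}. So part 2 follows from Corollary \ref{tensor}.

For part 1 we use the intersection algorithm of St\"uckrad and Vogel \cite{SV1}. Let $W_0$ be
the cycle of $W$. Given an effective cycle $W_s$ of codimension $s$ in $W$, write
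$W_s=W_s'+W_s''$, where $W_s'$ consists of the components contained in $\Delta$. Choose a
linear form $y_{s+1}$ vanishing on $\Delta$ but not identically on any component of $W_s''$,
and let $W_{s+1}$ be its divisor on $W_s''$. Then $\deg W_{s+1}\le\deg W_s''$, so
\begin{equation}\label{degrees}
\sum_s\deg W_s'\le\deg W=\prod_jd_j.
\end{equation}

Let $Z$ be an irreducible component of $W\cap\Delta$, of codimension $s$ in $W$. It is not
contained in any component of $W_0',\dots,W_{s-1}'$. So $y=y_1,\dots,y_s$ is a system of
parameters of $\cO_{W,Z}$, and the coefficient of $Z$ in $W_s'$ is $e_Z=e(y;\cO_{W,Z})$.

Choose a smooth closed point $z$ of $Z$ lying on no other irreducible component of
$W\cap V(y)$. Let $y'$ be a sequence in $\cO_{W,z}$ that restricts to a regular system of
parameters of $Z$ at $z$. Then $J=(y,y')$ is a parameter ideal of $\cO_{W,z}$. The
associativity formulas give $e(J)=e_Z$ and
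$$
\ell(\cO_{W,z}/J)\ge e\bigl(y';\cO_{W,z}/(y)\bigr)=\ell\bigl(\cO_{W,Z}/(y)\bigr)
\ge\ell(\cO_{X,Z}).
$$
Corollary \ref{tensor} now shows that $\ell(\cO_{X,Z})\le e_Z\prod_jC(d_j,c_j)$. Multiplying by
$\deg Z$, summing over $Z$ and using \eqref{degrees}, we obtain part 1.
\end{proof}

\section{The Longest Fibers}\label{examples}

We finish with the examples promised in Theorems \ref{local} and \ref{bezout}.

\begin{example}\label{domains}
Fix $n\ge2$, $d\ge2$, $c\ge1$ and $t\ge1$. Let $A=k[[x_1,\dots,x_n]]$, with maximal ideal
$\gm_A$, and let $\ga\subset A$ be generated by the monomials
$$
g_i=x_1^{td^{i-1}}x_2^{td^{c-1}-td^{i-1}},\qquad i=1,\dots,c.
$$
Adjoin to $A$ an element $v$ with $v^d=x_1$, and consider the complete local domain
$$
R=A[vg_1,\dots,vg_c]=A\oplus\ga v\oplus\dots\oplus\ga^{d-1}v^{d-1}.
$$
Let $I=\gm_AR$. Since $(vg_i)^d\in\gm_A^d$, the ideal $I$ is a reduction of the maximal ideal of
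$R$. As $R$ has rank $d$ over $A$, both $R$ and $I$ have multiplicity $d$.

For $j<d$, the products of $j$ of the $g_i$ are monomials of a single degree in $x_1$ and $x_2$.
Their exponents of $x_1$ are distinct multiples of $t$, by the uniqueness of expansions in base
$d$. The syzygies of a monomial ideal are generated by the relations between pairs of
generators, so all the syzygies on these $\binom{j+c-1}{c-1}$ products have coefficients in
$\gm_A^t$. Thus $\ga^j/\gm_A^t\ga^j$ is free over $A/\gm_A^t$ of rank $\binom{j+c-1}{c-1}$.
Summing over $j<d$ gives
$$
\ell(R/I^t)=\binom{d+c-1}{c}\binom{t+n-1}{n}=C(d,c)\binom{t+n-1}{n}e(I).
$$
The embedding codimension of $R$ is at most $c$. It equals $c$, since a smaller value would
violate the inequality of Theorem \ref{local}. This completes the proof of that Theorem. The same
construction over a polynomial ring gives equality in Corollary \ref{fibers}, with $Y=\AAA^n$.

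When $n=2$ we have $H^1_\gm(R)\cong\bigoplus_{j<d}A/\ga^j$. The length of this module grows
without bound as $t\to\infty$, although $d$ and $c$ stay fixed.
\end{example}

\begin{example}
Fix $m\ge2$, $d_j\ge2$ and $c_j\ge1$. Let $V_j$ be the space of $d_j\times c_j$ matrices. Let
$U_j\subset V_j$ be the reduced scheme of matrices with at least one zero row, and let
$L_j\subset V_j$ be the linear space of matrices whose rows are all equal. Then $U_j$ is a union
of $d_j$ linear spaces of codimension $c_j$, and it spans $V_j$. Its ideal is the product of the
ideals of the rows. So $U_j\cap L_j$ is defined in $L_j\cong\AAA^{c_j}$ by the $d_j$-th power of
the maximal ideal at the origin, and has length $\binom{d_j+c_j-1}{c_j}$.

In the projective closure of $V_1\times\dots\times V_m$, let $X_j$ be the closure of the cone
$$
\{(v_1,\dots,v_m)\mid v_j\in U_j,\ v_{j+1}\in L_{j+1}\},
$$
with indices taken modulo $m$. It has degree $d_j$ and codimension $c_j$ in its span, and these
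are also its multiplicity and embedding codimension at the origin. The codimensions of the $X_j$
add up to the dimension of the ambient space. Their intersection is the product of the schemes
$U_j\cap L_j$. It is supported at the origin, where the intersection multiplicity is $\prod d_j$
and the length is $\prod\binom{d_j+c_j-1}{c_j}$. So equality holds in both parts of Theorem
\ref{bezout}.
\end{example}

\end{document}
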